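\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\endpf{\hfill$\square$\medskip}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}
\title{\bf Exceptional collections on compactifications of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove that the wonderful compactification of every adjoint group of classical type has a full exceptional collection. More generally, we show that the same holds for every smooth projective toroidal compactification of a reductive group of classical type with connected center. For tori, this is Kawamata's theorem on toric varieties. We reach the wonderful compactification from a projective space or an isotropic Grassmannian by birational operations which only enlarge the derived category, and we pass to arbitrary fans by varying torus quotients. The second step is valid in all types. The groups of exceptional type are left open.
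\end{abstract}

\section{Introduction}

Full exceptional collections give the most explicit descriptions of derived categories of coherent sheaves. The first ones were found by Beilinson \cite{Be} on projective spaces, and by Kapranov \cite{Kap} on Grassmannians and quadrics. These examples have since been extended in two directions. Kawamata \cite{Kaw} constructed full exceptional collections on all smooth projective toric varieties by the minimal model program, and Ballard-Favero-Katzarkov \cite{BFK} gave another proof by variation of GIT quotients. On the other hand, after many partial results, notably those of Kuznetsov-Polishchuk \cite{KP} for the classical groups, Samokhin-van der Kallen \cite{SK} settled the case of all flag varieties.

Toric varieties and flag varieties are the two basic classes of spherical varieties, and one may ask whether every smooth projective spherical variety has a full exceptional collection. Much less is known outside these two classes (see \cite{GPPS} for some horospherical varieties). The next case to consider is that of the equivariant compactifications of reductive groups, and in particular of the wonderful compactifications of De Concini-Procesi \cite{DP}. Here the toric argument does not apply directly, since an extremal contraction of a wonderful compactification need not lead to an orbifold.

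The aim of the paper is to answer the question for the classical groups. Let us fix the terminology. We work over $\mathbb C$, and write $\D(Y)$ for the bounded derived category of coherent sheaves on a variety or a stack $Y$. Objects $E_1,\cdots,E_l$ form a {\it full exceptional collection} if they generate $\D(Y)$, $\mathrm{RHom}(E_i,E_i)=\mathbb C$, and $\mathrm{RHom}(E_i,E_j)=0$ for $i>j$.

Let $G$ be a connected reductive group with adjoint group $G_{\rm ad}$. A {\it compactification} of $G$ is always assumed to be $G\times G$-equivariant. It is {\it toroidal} if $G\rightarrow G_{\rm ad}$ extends to a morphism to the wonderful compactification $\overline{G}_{\rm ad}$. Toroidal compactifications are classified by the fans subdividing the Weyl chamber (see \cite[\S 6.2]{BK}).

\begin{definition}
We say that $G$ is of classical type if each simple factor of $G_{\rm ad}$ is of type $A$, $B$, $C$, or $D$. Tori are included.
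\end{definition}

Our main results are the following.

\begin{theorem}\label{wond}
The wonderful compactification of an adjoint semisimple group of classical type has a full exceptional collection.
\end{theorem}

\begin{theorem}\label{toroidal}
Let $G$ be a connected reductive group of classical type with connected center. Then every smooth projective toroidal compactification of $G$ has a full exceptional collection.
\end{theorem}

\begin{corollary}
All smooth projective toroidal compactifications of $\GL_n$, $\SO_{2m+1}$, $\mathrm{GSp}_{2m}$, and $\mathrm{GSO}_{2m}$ have full exceptional collections.
\end{corollary}

The two theorems are proved together by induction on the rank. They are linked by a statement which requires no assumption on the type.

\begin{proposition}\label{reduction}
Let $G$ be a connected reductive group with connected center. Suppose that $\overline L_{\rm ad}$ has a full exceptional collection for every Levi subgroup $L$ of $G$, including $L=G$. Then so does every smooth projective toroidal compactification of $G$.
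\end{proposition}

We do not settle the question for all reductive groups. Our construction starts from a homogeneous compactification of the group, and we have no substitute for it in the exceptional types. Groups with disconnected center, such as $\mathrm{SL}_n$, are not covered either. By Proposition \ref{reduction}, the case of connected center is now reduced to five varieties, namely the wonderful compactifications of types $G_2,F_4,E_6,E_7,E_8$.

The blow-ups that we use have a long history. For $\mathrm{PGL}_n$ they give the complete collineations, as described by Vainsencher \cite{Va}. Kausz \cite{Ka} compactified $\GL_n$ by blowing up a projective space. Huruguen \cite{Hu} and Fang-Wu \cite{FW} started instead from a Grassmannian, and \cite{Hu} also treats the orthogonal and symplectic groups. Given these descriptions and \cite{SK}, Theorem \ref{wond} in types $A$ and $B$ is a short induction with Orlov's blow-up formula.

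In types $C$ and $D$, the wonderful compactification is {\it smaller} than the blown-up Grassmannian: one has to divide by an involution, and in type $D$ also to contract a divisor. There is no general way to descend a full exceptional collection along either operation. We therefore carry out both operations at the beginning of the sequence of blow-ups, where each of them combines with one blow-up into a step that enlarges the derived category. In type $D_m$, the resulting sequence is
\begin{equation}\label{chain}
[M/\mu_2]\ \dashrightarrow\ N^{(1)}\ \dashrightarrow\ X^{(2)}\longleftarrow X^{(3)}\longleftarrow\cdots\longleftarrow X^{(m)}=\overline{\mathrm{PSO}}_{2m}.
\end{equation}
Here $M$ is a spinor variety, $N^{(1)}$ resolves $M/\mu_2$, the second arrow is the inverse of a standard flip, and the other arrows are smooth blow-ups.

\medskip

The paper is organized as follows. In \S\ref{prelim}, we recall the semiorthogonal decompositions that we need and prove three elementary lemmas. In \S\ref{toric}, we vary torus quotients over a variety with a normal crossing divisor and prove Proposition \ref{reduction}. In \S\ref{charts}, we describe the blow-ups of isotropic Grassmannians in explicit coordinates. In \S\ref{proofs}, we construct (\ref{chain}) and prove Theorems \ref{wond} and \ref{toroidal}.

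\section{Preliminaries}\label{prelim}

\subsection{Semiorthogonal decompositions}

For convenience, we call a variety or a stack {\it good} if its derived category has a full exceptional collection. The empty set is good. If all components of a semiorthogonal decomposition of $\D(Y)$ have full exceptional collections, then $Y$ is good.

We will use the following known results. In (A)--(D), all varieties are smooth and projective.

\begin{theorem}\label{known}
\begin{enumerate}[label={\rm(\Alph*)}]
\item {\rm(\cite{SK})} Every flag variety $G/P$ is good.

\item {\rm(\cite{Or})} If $Z\subset Y$ has pure codimension $c$, then $\D(\mathrm{Bl}_ZY)$ has a semiorthogonal decomposition into $\D(Y)$ and $c-1$ copies of $\D(Z)$.

\item {\rm(\cite[Theorem 4.1]{KPS})} Let $\sigma$ be an involution of $Y$ whose fixed locus $Z$ has pure codimension $c\geq2$. Then $\D((\mathrm{Bl}_ZY)/\sigma)$ has a semiorthogonal decomposition into $\D([Y/\sigma])$ and $c-2$ copies of $\D(Z)$.

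\item {\rm(\cite{BO}, \cite[Theorem A]{BFR})} Let $\mathcal U$, $\mathcal N$ be vector bundles of ranks $2$ and $c\geq2$ on $F$. Suppose that $\mathbb P(\mathcal U)\subset Y$ has normal bundle $\mathcal N\otimes\mathcal O(-1)$, and that $\mathrm{Bl}_{\mathbb P(\mathcal U)}Y=\mathrm{Bl}_{\mathbb P(\mathcal N)}Y'$, where the common exceptional divisor $\mathbb P(\mathcal U)\times_F\mathbb P(\mathcal N)$ is contracted along its two projections. Then $\D(Y')$ has a semiorthogonal decomposition into $\D(Y)$ and $c-2$ copies of $\D(F)$.

\item {\rm(\cite[Theorem 3.5.2]{BFK}; see also \cite{HL})} Let a torus $K$ act on a smooth quasi-projective variety $U$, and let $\lambda:\mathbb G_m\hookrightarrow K$ be a subgroup. Suppose that
$$S_{\pm}:=\{x\in U:\lim\nolimits_{t\rightarrow0}\lambda(t)^{\pm1}x\ \text{exists in}\ U\}$$
are closed, and that the sum of the weights of $\lambda$ on the normal bundle of $U^{\lambda}$ is a constant $\mu\geq0$. Then $\D([(U\setminus S_-)/K])$ has a semiorthogonal decomposition into $\D([(U\setminus S_+)/K])$ and $\mu$ copies of $\D([U^{\lambda}/(K/\lambda)])$.
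\end{enumerate}
\end{theorem}

\begin{lemma}\label{fibration}
Let a connected linear algebraic group $\Gamma$ act on a good smooth projective variety $F$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\sigma\in\Gamma$ has order two, then $[F/\sigma]$ is good.
\item Let $Y\rightarrow B$ be a Zariski locally trivial fibration of smooth projective varieties with fiber $F$ and structure group $\Gamma$. If $B$ is good, then $Y$ is good.
\end{enumerate}
\end{lemma}

\pf{Lemma \ref{fibration}} Let $E$ be an exceptional object on $F$. Denote by $a,q:\Gamma\times F\rightarrow F$ the action and the projection, and let $\mathcal H$ be the direct image to $\Gamma$ of $R\mathcal Hom(q^*E,a^*E)$. Since $\mathrm{RHom}(E,E)=\mathbb C$, near the identity $\mathcal H$ is a line bundle and the evaluation $\mathcal H\boxtimes E\rightarrow a^*E$ is an isomorphism. The elements $g$ with $g^*E\cong E$ form a subgroup, which therefore equals $\Gamma$. It follows that $\mathcal H$ is a line bundle and $a^*E\cong\mathcal H\boxtimes E$ everywhere.

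In particular, each member of a full exceptional collection on $F$ is $\sigma$-invariant. Being simple, it has two equivariant structures, and all these equivariant objects form a full exceptional collection on $[F/\sigma]$ by \cite{El}. This gives (a).

For (b), consider the objects over open subsets of $B$ which, Zariski locally on $B$, are isomorphic to the pullback of $E$ under a trivialization. By the first paragraph, this condition is independent of the trivialization. These objects have no negative relative Ext sheaves, so they satisfy gluing \cite[\S 3.2]{BBD} and form a Zariski gerbe with band $\mathcal O_B^*$. Since $B$ is smooth, rational functions and divisors give a two-term flasque resolution of $\mathcal O_B^*$. Hence $H^2_{\rm Zar}(B,\mathcal O_B^*)=0$, and $E$ extends to $Y$.

We thus obtain objects on $Y$ which restrict to a full exceptional collection on every fiber. By \cite[Theorem 3.1]{Sa}, they decompose $\D(Y)$ semiorthogonally into copies of $\D(B)$. \endpf

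\subsection{Two geometric lemmas}

For a connected reductive group $G$, denote by $\nu(G)$ the number of positive roots.

\begin{lemma}\label{criterion}
Let $Y$ be a smooth projective compactification of $G$ whose closed orbits all have dimension at least $2\nu(G)$. Then $Y$ is toroidal. If moreover $G$ is adjoint of rank $r$ and $Y\setminus G$ has $r$ irreducible components, then $Y$ is the wonderful compactification.
\end{lemma}

\pf{Lemma \ref{criterion}} By the Luna-Vust theory \cite{Kn}, $Y$ is toroidal if no closure of a Bruhat divisor of $G$ contains a closed orbit. Let $O$ be a closed orbit. By assumption, it is the complete flag variety of $G\times G$.

Take a sufficiently ample line bundle $\mathcal L$ on $Y$, linearized for a finite cover of $G\times G$. By complete reducibility, a highest weight vector of $H^0(O,\mathcal L)$ lifts to a highest weight vector $s\in H^0(Y,\mathcal L)$. Its weight is regular, because $\mathcal L|_O$ is ample. On a finite cover of $G$, the section $s$ is a matrix coefficient of regular highest weight, so it vanishes on every Bruhat divisor. As $s|_O\neq0$, the first assertion follows.

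The boundary divisors correspond to the rays of the fan. For an adjoint group, a fan with $r$ rays subdividing the Weyl chamber consists of the chamber and its faces. \endpf

\begin{lemma}\label{commute}
Let $f:N\rightarrow X$ be the blow-up of a smooth variety along a smooth subvariety $Z$, with exceptional divisor $E$. Let $C\subset N$ be a smooth subvariety transversal to $E$ such that $C\cap E$ is a union of fibers of $f$. Then $C':=f(C)$ is smooth and transversal to $Z$, and $f_*\mathcal O_C=\mathcal O_{C'}$. Moreover, $\mathrm{Bl}_CN$ is the blow-up of $\mathrm{Bl}_{C'}X$ along the preimage of $Z$.
\end{lemma}

\pf{Lemma \ref{commute}} Write $C\cap E=f^{-1}(C_0)$. Since $E\rightarrow Z$ is a projective bundle, $C_0\subset Z$ is smooth. By transversality,
$$\mathcal I_C(-kE)|_E\cong f^*\mathcal I_{C_0/Z}\otimes\mathcal O_E(k),\qquad \mathcal O_C(-kE)|_E\cong f^*\mathcal O_{C_0}\otimes\mathcal O_E(k).$$
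For $k\geq0$, these sheaves have no higher direct images. The theorem on formal functions gives $R^1f_*\mathcal I_C=0$ and $R^1f_*\mathcal O_C(-kE)=0$.

The first vanishing shows that $f_*\mathcal O_C=\mathcal O_{C'}$. The second shows that the $\mathcal I_Z$-stable filtration $f_*\mathcal O_C(-kE)$ of $\mathcal O_{C'}$ has associated graded algebra $\mathrm{Sym}(N_{Z/X}^{\vee}|_{C_0})$. Hence $C'$ is smooth along $C_0$ and meets $Z$ transversally. The last assertion holds because $C$ is the strict transform of $C'$, and blow-ups along transversal centers commute. \endpf

\section{Torus quotients over a normal crossing pair}\label{toric}

\subsection{Wall-crossing}

In this subsection, we adapt the proof of Kawamata's theorem in \cite{BFK} to a relative situation. Consider the following data.

\begin{enumerate}[label=(\roman*)]
\item A smooth projective variety $B$ with a simple normal crossing divisor $D_1+\cdots+D_r$ whose strata $D_I:=\bigcap_{i\in I}D_i$ are connected. Here $D_{\emptyset}=B$.

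\item A torsor $\mathcal P\rightarrow B$ under a torus $T$, and $T$-semi-invariant functions $s_1,\cdots,s_r$ on $\mathcal P$ whose divisors are the preimages of $D_1,\cdots,D_r$.

\item An exact sequence of tori $1\rightarrow K_0\rightarrow K\rightarrow T\rightarrow1$, and a diagonal action of $K$ on an affine space with coordinates $u_1,\cdots,u_r,z_1,\cdots,z_d$.

\item Monomials $g_i=u_i\prod_jz_j^{a_{ij}}$ such that $g_i$ has the same $K$-weight as $s_i$, and every $K_0$-invariant monomial in $u,z$ is a product of the $g_i$.
\end{enumerate}
Define
\begin{equation}\label{master}
W:=\{(p,u,z)\in\mathcal P\times\mathbb A^{r+d}:\ s_i(p)=g_i(u,z),\ 1\leq i\leq r\}.
\end{equation}
Then $W$ is smooth. Indeed, if $s_i(p)\neq0$, then the $i$-th equation can be solved for $u_i$, while the $s_i$ vanishing at $p$ have independent differentials.

By the {\it weights} we mean the characters by which $K_0$ scales the $r+d$ coordinates. For a rational character $\theta$ of $K_0$, denote by $W^{\theta}$ the open set of points at which $\theta$ lies in the cone spanned by the weights of the nonzero coordinates. We call $\theta$ {\it generic} if it lies in no proper subspace spanned by weights.

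\begin{proposition}\label{vgit}
If all strata $D_I$ are good, then $[W^{\theta}/K]$ is good for every generic $\theta$.
\end{proposition}

\pf{Proposition \ref{vgit}} We argue by induction on $\dim K_0$. We may assume that the weights span the space of rational characters, for otherwise $W^{\theta}=\emptyset$. Let $\kappa$ be minus the sum of the weights. We will move along a ray $\theta+t\kappa'$, $t\geq0$, where $\kappa'$ is a general small perturbation of $\kappa$.

We first choose $\kappa'$ so that the quotient is good for $t\gg0$. Suppose that some cocharacter of $K_0$ is nonnegative on all the weights and positive on one of them. It is then negative on $\kappa'$, and $W^{\theta+t\kappa'}$ is empty for $t\gg0$.

Otherwise, there is a linear relation among the weights in which every coefficient is positive. The space of relations is then spanned by nonnegative ones, that is, by invariant monomials. By (iv), the weights $w_j$ of the $z_j$ form a basis, and each $z_j$ occurs in some $g_i$. The weight of $u_i$ is $-\sum_ja_{ij}w_j$, so that
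$$\kappa=\sum\nolimits_j\Big(\sum\nolimits_ia_{ij}-1\Big)w_j$$
has nonnegative coefficients. Choose $\kappa'$ with positive coefficients. For $t\gg0$, we have $W^{\theta+t\kappa'}=\{z_1\cdots z_d\neq0\}\cong\mathcal P\times\mathbb G_m^d$. Its quotient is $[\mathcal P/K_1]$, where $K_1\subset K$ is the subgroup acting trivially on the $z_j$. The map $K_1\rightarrow T$ is surjective with finite kernel, and each character of this kernel extends to $K_1$. Hence $\D([\mathcal P/K_1])$ is an orthogonal sum of copies of $\D(B)$, and the quotient is good.

We next cross the walls. The ray meets the hyperplanes spanned by weights one at a time, each at a point $\theta_0$ which is generic in that hyperplane. Let $\theta_+$ and $\theta_-$ be points of the ray just before and just after $\theta_0$. Write the hyperplane as $\lambda^{\perp}$, where $\lambda$ is primitive and $\langle\lambda,\theta_+\rangle>0$. Then $\langle\lambda,\kappa'\rangle<0$. As there are finitely many walls and $\kappa'$ is close to $\kappa$, we get
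$$\mu:=-\langle\lambda,\kappa\rangle\geq0.$$

Put $U=W^{\theta_0}$. The sets $S_-$ and $S_+$ are defined in $U$ by the vanishing of the coordinates of positive and of negative $\lambda$-weight, respectively, and $W^{\theta_{\pm}}=U\setminus S_{\mp}$. Since $\lambda$ acts trivially on $\mathcal P$ and on the equations (\ref{master}), its weights on the normal bundle of $U^{\lambda}$ add up to $\mu$. By Theorem \ref{known}(E), it remains to show that $[U^{\lambda}/(K/\lambda)]$ is good.

Let $I$ be the set of indices $i$ such that $g_i$ involves a coordinate of nonzero $\lambda$-weight. On $W^{\lambda}$ all such coordinates vanish, so $s_i=0$ for $i\in I$. Thus $W^{\lambda}$ is again of the form (\ref{master}), with base $D_I$, divisors $D_i\cap D_I$ and monomials $g_i$ for $i\notin I$, and torus $K/\lambda$. Any remaining $u_i$ with $i\in I$ is now counted among the $z_j$. Condition (iv) is inherited, $\theta_0$ is a generic character of $K_0/\lambda$, and $U^{\lambda}=(W^{\lambda})^{\theta_0}$. The induction hypothesis applies. \endpf

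\subsection{Toroidal compactifications}

\pf{Proposition \ref{reduction}} Let $B=\overline G_{\rm ad}$, with boundary divisors $D_1,\cdots,D_r$. Each stratum $D_I$ is a homogeneous fibration over $G/P\times G/P^-$ with fiber $\overline L_{\rm ad}$, where $P$, $P^-$ are opposite parabolic subgroups and $L=P\cap P^-$ (see \cite{DP}). It is good by Theorem \ref{known}(A) and Lemma \ref{fibration}. It therefore suffices to write a smooth projective toroidal compactification $Y$ of $G$ as a quotient $[W^{\theta}/K]$.

Let $T\subset G$ be a maximal torus with cocharacter lattice $\Lambda$ and simple roots $\alpha_1,\cdots,\alpha_r$. Let $\Sigma$ be the fan of $Y$, with support $\{\alpha_1,\cdots,\alpha_r\geq0\}$, and let $v_1,\cdots,v_d$ be the primitive generators of its rays. We recall the local structure of $Y$ from \cite[\S 6.2]{BK}. The variety $B$ is covered by the translates of a cell $B_0\cong U^-\times\mathbb A^r\times U$, where $U$, $U^-$ are opposite maximal unipotent subgroups. The preimage of $B_0$ in $Y$ is $U^-\times Y_{\Sigma}\times U$, where $Y_{\Sigma}$ is the toric variety of $\Sigma$.

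Since the center $Z(G)$ is connected, there are $e_1,\cdots,e_r\in\Lambda$ with $\langle\alpha_i,e_j\rangle=\delta_{ij}$. They give an isomorphism $T\cong Z(G)\times\mathbb G_m^r$. By the same local structure, the toroidal embedding of $G$ defined by the cone spanned by the $e_i$ is a $Z(G)$-torsor over $B$. Let $\mathcal P$ be its fiber product with the $\mathbb G_m$-torsors of the line bundles $\mathcal O(-D_i)$. Then $\mathcal P$ is a $T$-torsor, and the canonical section of $\mathcal O(D_i)$ becomes a function $s_i$ of weight $\alpha_i$.

Let $K=\mathbb G_m^{r+d}$ act on $\mathbb A^{r+d}$ in the standard way. Define $K\rightarrow T$ by the vectors $e_i,v_j$, and put $a_{ij}=\langle\alpha_i,v_j\rangle$. Since $\Sigma$ is smooth, the $v_j$ generate $\Lambda$, so the kernel $K_0$ is a torus. A $K_0$-invariant monomial is given by a character of $T$ which is nonnegative on the $e_i$ and the $v_j$. Such a character is a nonnegative integral combination of the $\alpha_i$. Hence (iv) holds.

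The toric variety $Y_{\Sigma}$ is smooth and projective over $\mathbb A^r$. By \cite[Chapter 14]{CLS}, it is the quotient of $\mathbb A^{r+d}$ by $K_0$ for a generic character $\theta$, and $K_0$ acts freely on the semistable locus. Over $B_0$, the equations (\ref{master}) determine the coordinates of $\mathbb A^r$, and the quotient $[W^{\theta}/K]$ becomes $U^-\times Y_{\Sigma}\times U$. The construction is equivariant for a finite cover of $G\times G$, so that $[W^{\theta}/K]\cong Y$. We conclude by Proposition \ref{vgit}. \endpf

\section{Blow-ups of isotropic Grassmannians}\label{charts}

The constructions in this section are essentially known (see \cite{Va,Ka,Hu,FW}). We include proofs, since we need the structure of every center as well as the final variety.

\subsection{Coordinate charts for matrices}

Let $\mathcal A^{(0)}=\Mat_m$ be the space of $m\times m$ matrices. For $0\leq j<m$, let $\mathcal A^{(j+1)}$ be the blow-up of $\mathcal A^{(j)}$ along the strict transform of the locus of rank at most $j$.

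Denote by $U_j$ the group of lower unitriangular matrices whose off-diagonal entries vanish outside the first $j$ columns. Define $\Omega_j:=U_j\times U_j\times\mathbb A^j\times\Mat_{m-j}$, and map it to $\Mat_m$ by
\begin{equation}\label{gauss}
(x,y,a_1,\cdots,a_j,A')\longmapsto x\cdot\mathrm{diag}\big(a_1,\ a_1a_2,\ \cdots,\ a_1\cdots a_j,\ a_1\cdots a_jA'\big)\cdot y^{T}.
\end{equation}

\begin{lemma}\label{matrix}
The map (\ref{gauss}) lifts to an open embedding $\Omega_j\hookrightarrow\mathcal A^{(j)}$ whose translates under $\GL_m\times\GL_m$ cover $\mathcal A^{(j)}$. In this chart, the divisor created by the $i$-th blow-up is $\{a_i=0\}$, and the strict transform of the locus of rank at most $j$ is $\{A'=0\}$.
\end{lemma}

\pf{Lemma \ref{matrix}} The case $j=0$ is trivial. The blow-up of $\Omega_j$ along $\{A'=0\}$ is covered by the $\GL_{m-j}\times\GL_{m-j}$-translates of the chart in which the upper left entry $a_{j+1}$ of $A'$ divides the other entries. There, one step of Gaussian elimination writes $A'$ uniquely as $a_{j+1}\,x'\,\mathrm{diag}(1,A'')\,y'^{\,T}$, where $x',y'$ are lower unitriangular with off-diagonal entries only in the first column. This chart is $\Omega_{j+1}$. The last assertion holds because (\ref{gauss}) has rank $j+\mathrm{rank}\,A'$ when $a_1\cdots a_j\neq0$. \endpf

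\subsection{Coordinate charts for isotropic Grassmannians}

Let $V$ be an $n$-dimensional space with a nondegenerate symmetric or alternating form $b$, and put $m=\lfloor n/2\rfloor$. Write $H=H_n$ for $\SO(V)$ or $\Sp(V)$, accordingly. For $k<m$, denote by $IG(k)$ the variety of isotropic $k$-planes in $V$.

Equip $V\oplus V$ with the form $(b,-b)$. Let $M$ be the connected component of the variety of $n$-dimensional isotropic subspaces which contains the diagonal. Taking graphs makes $M$ a compactification of $H$.

For $L\in M$, the subspaces $K_1=L\cap(V\oplus0)$ and $K_2=L\cap(0\oplus V)$ are isotropic of the same dimension $k$, and $L$ is determined by an isometry $K_1^{\perp}/K_1\rightarrow K_2^{\perp}/K_2$. Let $M_k$ be the locus where this dimension is $k$. By Witt's theorem, for $k<m$ it is a single $H\times H$-orbit, fibered over $IG(k)\times IG(k)$ with fiber $H_{n-2k}$.

The locus $M_m$ is the union of the closed orbits. It is a single orbit unless $H=\SO_{2m}$. In that case, $K_1\oplus K_2$ lies in $M$ exactly when $\dim K_1\cap K_2$ is even, and $M_m$ consists of two orbits.

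Fix $L_0\in M_m$ with associated subspaces $K_1,K_2$. Choose isotropic subspaces $K_i^-\subset V$ dual to $K_i$, and let $R_i\subset H$ be the unipotent radical of the stabilizer of $K_i^-$. Identify $K_1^*\otimes K_2^*$ with $\Mat_m$.

\begin{lemma}\label{cell}
The variety $M$ is covered by the $H\times H$-translates of an open subset $R_1\times R_2\times\Mat_m$, on which $R_1\times R_2$ acts by translation. The group $\GL(K_1)\times\GL(K_2)$ acts on $\Mat_m$ in the standard way. The two subspaces associated with $A\in\Mat_m$ are its left and right kernels.
\end{lemma}

\pf{Lemma \ref{cell}} Suppose first that $n$ is even. The points of $M$ transversal to $K_1^-\oplus K_2^-$ are the graphs of symmetric (for $\Sp$) or alternating (for $\SO$) forms on $K_1\oplus K_2$. The groups $R_1$, $R_2$ act simply transitively on the two diagonal blocks, and we take for $A$ the off-diagonal block.

If $n$ is odd, write $L_0=K_1\oplus K_2\oplus\mathbb C(v_1,v_2)$ with $v_i\perp K_i+K_i^-$. Use the complement $K_1^-\oplus K_2^-\oplus\mathbb C(v_1,-v_2)$, which is stable under $R_1\times R_2$. An alternating form on $L_0$ has two further blocks $c_i\in K_i^*$. The subgroup of $R_i$ fixing $v_i$ translates the $i$-th diagonal block. The quotient of $R_i$ by this subgroup acts simply transitively on $c_i$ and leaves $c_{3-i}$ unchanged. Hence the forms with only the block $A$ again give a slice.

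In both cases, a vector in the graph of $A$ lies in $V\oplus0$ exactly when it belongs to the kernel of $A$ in $K_1$, and similarly for $K_2$. Applying the construction to one point of each closed orbit, we obtain charts whose translates cover $M$. \endpf

When there are two closed orbits, the charts of Lemma \ref{cell} are understood to be taken at both of them.

Put $M^{(0)}=M$. For $0\leq j\leq m$, let $C_j\subset M^{(j)}$ be the strict transform of $\overline{M_{m-j}}$, and for $j<m$ define $M^{(j+1)}:=\mathrm{Bl}_{C_j}M^{(j)}$. Notice that $C_0=M_m$ and $C_m=M^{(m)}$. By Lemmas \ref{matrix} and \ref{cell}, $M^{(j)}$ is covered by the translates of the charts
\begin{equation}\label{chart}
R_1\times R_2\times\Omega_j,\qquad\text{in which}\quad C_j=\{A'=0\}.
\end{equation}
In particular, $M^{(j)}$ and $C_j$ are smooth. The variety $M^{(m)}$ has one boundary divisor over each orbit in $M\setminus H$.

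\begin{proposition}\label{centers}
For $1\leq j\leq m$ and $k=m-j$, the variety $C_j$ is a homogeneous fibration over $IG(k)\times IG(k)$. Its fiber is a smooth projective compactification of $H_{n-2k}$ whose orbits have dimension at least $2\nu(H_{n-2k})$.
\end{proposition}

\pf{Proposition \ref{centers}} When $A'=0$ and $a_1\cdots a_j\neq0$, the two kernels of (\ref{gauss}) are the annihilators of the first $j$ columns of $x$ and $y$. They do not depend on the $a_i$. Hence $M_k\rightarrow IG(k)\times IG(k)$ extends to an equivariant morphism on $C_j$, whose fiber is the closure of $H_{n-2k}$.

The group $(R_1\rtimes U_j)\times(R_2\rtimes U_j)$ acts freely on (\ref{chart}). Each of its two factors is the unipotent radical of a parabolic subgroup of $H$ with Levi factor $\GL_k\times\mathbb G_m^j$, and so has dimension $\dim IG(k)+\nu(H_{n-2k})$. Every orbit meets a chart (\ref{chart}), and the bound follows. \endpf

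\section{Exceptional collections on wonderful compactifications}\label{proofs}

\subsection{The induction, and types $A$ and $B$}

Both theorems will follow from the next statement.

\begin{proposition}\label{step}
Let $G$ be a simple adjoint group of classical type and rank $m$. If Theorem \ref{toroidal} holds in semisimple rank less than $m$, then $\overline G$ is good.
\end{proposition}

\pf{Theorems \ref{wond} and \ref{toroidal}} We use induction on the semisimple rank $m$. When $m=0$, the wonderful compactification is a point. The wonderful compactification of a product is the product of those of its factors. Thus Theorem \ref{wond} in rank at most $m$ follows from Proposition \ref{step} and Lemma \ref{fibration}. Levi subgroups of a group of classical type are of classical type, so Proposition \ref{reduction} gives Theorem \ref{toroidal} in semisimple rank $m$. \endpf

In the rest of the paper, we assume the hypothesis of Proposition \ref{step}. By Lemmas \ref{fibration} and \ref{criterion}, it has the following consequence.

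\begin{enumerate}[label=$(*)$]
\item Let $C$ be a smooth projective homogeneous fibration over a flag variety. Suppose that its fiber is a compactification of a group $G'$ of classical type, with connected center and semisimple rank less than $m$, whose closed orbits have dimension at least $2\nu(G')$. Then $C$ is good.
\end{enumerate}

\pf{Proposition \ref{step} in types $A$ and $B$} Let $G=H=\SO_{2m+1}$. The varieties $M$ and $C_0$ are flag varieties, and $C_1,\cdots,C_{m-1}$ are good by Proposition \ref{centers} and $(*)$. By Theorem \ref{known}(B), $M^{(m)}$ is good. It has $m$ boundary divisors, so it equals $\overline G$ by Proposition \ref{centers} and Lemma \ref{criterion}.

Let $G=\mathrm{PGL}_n$ with $n=m+1$. Blow up $\mathbb P(\Mat_n)$ along the strict transforms of the loci of rank at most $j$, for $j=1,\cdots,n-1$. The charts are the divisors $\{a_1=0\}$ in Lemma \ref{matrix} for $n\times n$ matrices. As in Proposition \ref{centers}, the $j$-th center fibers over $Gr(j,n)\times Gr(j,n)$, with fiber a compactification of $\mathrm{PGL}_j$. The free action of $U_j\times U_j$ gives the required bound on its orbits, since $\dim U_j=\dim Gr(j,n)+\nu(\mathrm{PGL}_j)$. The final variety has $n-1$ boundary divisors, and we conclude in the same way. \endpf

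\subsection{The central involution, and type $C$}

From now on $n=2m$ and $m\geq2$. Let $\sigma=(1,-1)\in H\times H$. A point $L\in M$ is fixed by $\sigma$ exactly when $L=K_1\oplus K_2$. Hence $M^{\sigma}=C_0$, which has codimension $m^2$.

On $\Mat_m$, the involution acts by $A\mapsto-A$. For $j\geq1$, it therefore acts on (\ref{chart}) by changing the sign of $a_1$ alone. The quotients
$$N^{(j)}:=M^{(j)}/\sigma,\qquad \overline C_j:=C_j/\sigma,\qquad 1\leq j\leq m,$$
are smooth and projective, and have the same charts with $a_1$ replaced by $a_1^2$. In particular, $N^{(j+1)}=\mathrm{Bl}_{\overline C_j}N^{(j)}$. Proposition \ref{centers} holds for $\overline C_j$, with the group $H_{2j}/\{\pm1\}$.

\begin{lemma}\label{mckay}
The varieties $N^{(1)},\cdots,N^{(m)}$ are good.
\end{lemma}

\pf{Lemma \ref{mckay}} The stack $[M/\sigma]$ is good by Lemma \ref{fibration}(a), and $C_0$ is a disjoint union of flag varieties. Hence $N^{(1)}$ is good by Theorem \ref{known}(C). The centers $\overline C_1,\cdots,\overline C_{m-1}$ are good by $(*)$, and we apply Theorem \ref{known}(B). \endpf

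\pf{Proposition \ref{step} in type $C$} For $H=\Sp_{2m}$, the compactification $N^{(m)}$ of $\mathrm{PSp}_{2m}$ has $m$ boundary divisors. It is wonderful by Lemma \ref{criterion}, and good by Lemma \ref{mckay}. \endpf

\subsection{An inverse flip, and type $D$}

Let $H=\SO_{2m}$ with $m\geq3$. Now $N^{(m)}$ has $m+1$ boundary divisors. We will remove the one over $M_{m-1}$ as soon as it appears. Put
$$F:=IG(m-1)\times IG(m-1),\qquad c:=(m-1)^2.$$

For $\xi=(K_1',K_2')\in F$, the points of $M$ containing $K_1'\oplus K_2'$ form a line $l_{\xi}$ in the spinor embedding. It meets each of the two closed orbits in one point. At either point, it is spanned by a matrix of rank one in the chart of Lemma \ref{cell}, so it is not tangent to the orbit. The fiber of $C_1\rightarrow F$ over $\xi$ is the strict transform of $l_{\xi}$, and the fiber of $\overline C_1\rightarrow F$ is its quotient $\overline l_{\xi}$ by $\sigma$.

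Denote by $\Delta\subset N^{(1)}$ the divisor over $M_m$. Its two components cut out two sections of the $\mathbb P^1$-bundle $\overline C_1\rightarrow F$. In particular, $\overline C_1=\mathbb P(\mathcal U)$ for a vector bundle $\mathcal U$ of rank two.

\begin{lemma}\label{normal}
The normal bundle of $\overline C_1$ in $N^{(1)}$ is $\mathcal N\otimes\mathcal O(-1)$, where $\mathcal N$ is a vector bundle of rank $c$ on $F$.
\end{lemma}

\pf{Lemma \ref{normal}} The subgroup $\mathrm{SL}(K_1')\times\mathrm{SL}(K_2')$ of a Levi factor of the stabilizer of $\xi$ acts trivially on $\overline l_{\xi}$. By (\ref{chart}), it acts on the normal spaces through the irreducible representation $K_1'^*\otimes K_2'^*$. The restriction of the normal bundle to $\overline l_{\xi}$ is therefore $\mathcal O(e)^{\oplus c}$ for some integer $e$.

We have $-K_M\cdot l_{\xi}=4m-2$. The blow-up of $C_0$ has discrepancy $m^2-1$, and its exceptional divisor meets the strict transform of $l_{\xi}$ twice. The double cover $M^{(1)}\rightarrow N^{(1)}$ is ramified along that divisor and has degree two on the curve. Hence
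$$2+ce=-K_{N^{(1)}}\cdot\overline l_{\xi}=\tfrac12\big(4m-2-2(m^2-1)+2\big)=2-c,$$
and $e=-1$. \endpf

Thus the exceptional divisor of $N^{(2)}\rightarrow N^{(1)}$ is $E=\mathbb P(\mathcal U)\times_F\mathbb P(\mathcal N)$.

\begin{lemma}\label{flip}
There is a smooth projective $H\times H$-variety $X^{(2)}$ containing $\mathbb P(\mathcal N)$, such that $N^{(2)}=\mathrm{Bl}_{\mathbb P(\mathcal N)}X^{(2)}$ with exceptional divisor $E$. The variety $X^{(2)}$ is good.
\end{lemma}

\pf{Lemma \ref{flip}} Let $M\subset\mathbb P(S)$ be the spinor embedding, and let $S=S'\oplus S''$ be the eigenspace decomposition for a lift of $\sigma$. Since the fixed scheme of $\sigma$ is smooth, $C_0$ is the scheme-theoretic intersection of $M$ with $\mathbb P(S')\sqcup\mathbb P(S'')$. As $\sigma$ acts nontrivially on $l_{\xi}$, each of these two subspaces contains one closed orbit. The two linear projections then define a $\sigma$-invariant morphism on $M^{(1)}$, and hence a morphism
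$$\psi:N^{(1)}\longrightarrow\mathbb P(S')\times\mathbb P(S'').$$

The curves contracted by $\psi$ come from the lines in $M$ joining the two closed orbits. Let $K_1\oplus K_2$ and $\widetilde K_1\oplus\widetilde K_2$ lie in different closed orbits. Then each $K_i\cap\widetilde K_i$ has odd codimension in $K_i$. The two points span a line in $M$ exactly when the sum of these codimensions is two, that is, when both equal one. Thus $\psi$ contracts precisely the curves $\overline l_{\xi}$.

It follows that the positive-dimensional connected components of the fibers of $N^{(2)}\rightarrow\mathbb P(S')\times\mathbb P(S'')$ are the fibers $\mathbb P^1\times\mathbb P^{c-1}$ of $E\rightarrow F$. The relative cone of curves is spanned by the classes of lines in the two factors. These classes are independent, since only the second is contracted to $N^{(1)}$. On the first, both $E$ and $K_{N^{(2)}}$ have degree $-1$.

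By the contraction theorem, the first ray has a projective contraction $N^{(2)}\rightarrow X^{(2)}$. It is equivariant, as $H$ is connected, and its nontrivial fibers are those of $E\rightarrow\mathbb P(\mathcal N)$. By the Fujiki-Nakano criterion \cite{FN}, $X^{(2)}$ is smooth and the contraction is the blow-up of $\mathbb P(\mathcal N)$. Finally, $X^{(2)}$ is good by Lemma \ref{mckay} and Theorem \ref{known}(A), (D). \endpf

It remains to move the later blow-ups past this contraction. For $j\geq2$, denote by $\Delta_j$ and $E_j$ the strict transforms of $\Delta$ and $E$ in $N^{(j)}$. In the charts, they are defined by the coordinates $a_1^2$ and $a_2$, respectively.

\begin{lemma}\label{descend}
For $2\leq j\leq m$, there is a good smooth projective $H\times H$-variety $X^{(j)}$ and an equivariant blow-up $f_j:N^{(j)}\rightarrow X^{(j)}$ along a smooth subvariety $Z_j$ of codimension two, with exceptional divisor $E_j$. Here $Z_j$ is an equivariant iterated blow-up of $\mathbb P(\mathcal N)$, and $E_j=\mathbb P(\mathcal U)\times_FZ_j$.
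\end{lemma}

\pf{Lemma \ref{descend}} The case $j=2$ is Lemma \ref{flip}. Suppose that the statement holds for some $j<m$.

We first show that $\overline C_j\cap E_j$ is a union of fibers of $f_j$. For $\xi=(K_1',K_2')\in F$, take a Levi factor $\GL(K_1')\times\SO_2$ of the stabilizer of $K_1'$ in the first copy of $H$, and let $T_{\xi}$ be its subgroup $\SO_2$. It acts nontrivially on $\overline l_{\xi}$, with fixed points $\overline l_{\xi}\cap\Delta$. By Schur's lemma, it acts trivially on $\mathbb P(\mathcal N_{\xi})$, and hence on the fiber of $Z_j$ over $\xi$. So every nontrivial fiber of $f_j$ consists of one orbit of some $T_{\xi}$ and two points of $\Delta_j$.

By (\ref{chart}), $\overline C_j$ is transversal to $E_j$, and no component of $\overline C_j\cap E_j$ lies in $\Delta_j$. Since $\overline C_j\cap E_j$ is closed and invariant, it is a union of fibers.

By Lemma \ref{commute}, $C_j':=f_j(\overline C_j)$ is smooth, and $X^{(j+1)}:=\mathrm{Bl}_{C_j'}X^{(j)}$ has all the required geometric properties, with $Z_{j+1}$ the preimage of $Z_j$. To see that it is good, it suffices to show that $C_j'$ is good.

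At a point of $\overline C_j\cap E_j$ over $\xi$, the two kernels are subspaces of $K_1'$ and $K_2'$. Indeed, in (\ref{gauss}) they annihilate the first $j$ columns of $x$ and $y$, while $K_1'$, $K_2'$ are the annihilators of the first columns. They are therefore fixed by $T_{\xi}$. Hence the morphism $\overline C_j\rightarrow IG(m-j)\times IG(m-j)$ is constant on the fibers of $f_j$, and descends to $C_j'$. The fiber of the descended morphism is a smooth projective compactification of $\mathrm{PSO}_{2j}$.

Each closed orbit of $C_j'$ is the image of a closed orbit of $\overline C_j$. The latter lies over $M_m$, hence in $\Delta_j$, on which $f_j$ is finite. So the two orbits have the same dimension. By Proposition \ref{centers} and $(*)$, the variety $C_j'$ is good. \endpf

\pf{Proposition \ref{step} in type $D$} By Lemma \ref{descend}, $X^{(m)}$ is a good compactification of $\mathrm{PSO}_{2m}$ with $m$ boundary divisors. As in the last paragraph of the preceding proof, its closed orbits have the same dimensions as those of $N^{(m)}$. By Proposition \ref{centers} and Lemma \ref{criterion}, it is the wonderful compactification. The proof of Proposition \ref{step} is complete. \endpf

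\begin{example}\rm
Let $m=3$. A full exceptional collection on $M$ has $32$ objects, and one on $[M/\sigma]$ has $64$. The two closed orbits are copies of $\mathbb P^3\times\mathbb P^3$ of codimension $9$, so $N^{(1)}$ has $64+7\cdot32=288$ objects. Next, $c=4$ and $F$ has $12^2$ objects, so $X^{(2)}=X^{(3)}$ has $288+2\cdot144=576$ objects. This is $24^2$, the Euler number of the wonderful compactification of $\mathrm{PSO}_6\cong\mathrm{PGL}_4$.
\end{example}

\end{document}
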